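# A short proof of the existence of optimal shapes for Robin eigenvalues with prescribed perimeter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cito and Giacomini proved that the $k$-th Robin eigenvalue has a minimizer among cracked sets of prescribed perimeter, that every minimizer is bounded, and that the minimum equals the infimum over Lipschitz open sets. We give a short proof that uses only textbook facts about $BV$ functions and never uses the eigenvalue equation. A single cut, chosen by differentiating a Gram determinant, reduces the problem to a fixed ball and proves boundedness. The approximating smooth sets and test functions are given by explicit formulas.

## 1. The theorem and what is new

Fix $N\ge2$, $k\ge1$, $\beta>0$ and $p>0$, and write $\mathcal H=\mathcal H^{N-1}$. Sets of finite perimeter are considered up to Lebesgue null sets, and rectifiable sets up to $\mathcal H$-null sets.

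A *shape* is a pair $X=(\Omega,\Gamma)$. Here $\Omega\subset\mathbb R^N$ has finite volume and finite perimeter. The crack $\Gamma$ is a rectifiable subset of the set $\Omega^1$ of points of density one, with $\mathcal H(\Gamma)<\infty$. We say that $X$ lies in a set if $\Omega$ does.

Put $K=\partial^*\Omega\cup\Gamma$. A scalar or vector $BV$ function $U$ has two traces $U^\pm$ on $K$, and we abbreviate
$$\oint_K g(U)=\int_K\big(g(U^+)+g(U^-)\big)\,d\mathcal H .$$
The perimeter and the Robin energy of $X$ are
$$P(X)=\operatorname{Per}(\Omega)+2\mathcal H(\Gamma),\qquad Q_X(v)=\int|\nabla v|^2\,dx+\beta\oint_K v^2 .$$
Let $\Theta(X)$ be the space of $v\in SBV(\mathbb R^N)$ with $v=0$ outside $\Omega$, $J_v\subset K$ and $Q_X(v)<\infty$. A *frame* on $X$ is a linearly independent $k$-tuple $u\in\Theta(X)^k$. For $a\in\mathbb R^k\setminus\{0\}$ set
$$R_u(a)=\frac{Q_X(a\cdot u)}{\|a\cdot u\|_2^2},\qquad\text{and}\qquad \lambda_k(X)=\inf_{u\text{ frame on }X}\ \max R_u .$$

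This is the eigenvalue $\tilde\lambda_{k,\beta}(\Omega,\Gamma)$ of [CG]. We identify a bounded Lipschitz open set $A$ with the shape $(A,\emptyset)$. Then $\Theta(A)$ is $H^1(A)$ extended by zero, and $\lambda_k(A)$ is the classical Robin eigenvalue.

**Theorem 1** (Cito–Giacomini [CG, Theorem 4.3]). *Let $\ell=\inf\{\lambda_k(X):P(X)=p\}$.*

*(a) The infimum is attained.*

*(b) For every minimizer $(\Omega,\Gamma)$, the set $\Omega$ is bounded.*

*(c) $\ell=\inf\{\lambda_k(A): A\text{ a bounded Lipschitz open set},\ \operatorname{Per}(A)=p\}$. The same holds with $C^\infty$ sets.*

### Previous work

To our knowledge, the proof in [CG] is the only one so far. The problem with a volume constraint was treated by Bucur and Giacomini [BG2], who encode a $k$-dimensional test space as one vector-valued $SBV$ function. Nahon [N] extended that approach to several eigenvalues, using $L^\infty$ bounds and induction on $k$.

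Energies that count cracks twice were obtained by relaxation in [BCS]. Santilli and Schmidt [SS] simplified that work, but their upper bound relies on the same two approximation theorems as [CG].

### What is new

The contribution is the proof, which consists of three lemmas.

| Task | Proof in [CG] | Proof here |
|---|---|---|
| Finding the limit crack | $\sigma^2$-convergence and its compactness theorem [DFT] | Take the jump set of $(1_\Omega,u)$ (Lemma A) |
| Loss of mass at infinity, and boundedness | Existence and $L^\infty$ bounds for eigenfunctions, the $SBV$ Faber–Krahn inequality [BG1], cutting and reflection, concentration-compactness, induction on $k$ | One cut, valid for any frame (Lemma B) |
| Approximation by regular sets | The theorems of Comi–Torres [CoT] and Cortesani–Toader [CT], then opening of polyhedral cracks | A level set of the mollified measure $\mathcal H\llcorner K$, and local trimmed means (Lemma C) |

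We do not use the results in the middle column to prove Theorem 1, and we assume no statement from [CG]. Lemma A is of a standard kind. The new arguments are the choice of the cut in Lemma B and the construction in Lemma C. Section 6 shows that the same lemmas give the second theorem of [CG], on functions of several eigenvalues, under weaker hypotheses.

Several ideas are borrowed.

- Reduction to a fixed ball by surgery is due to Mazzoleni and Pratelli [MP] in the Dirichlet case; see also [BM]. Our selection of cubes is the argument of Almgren's nucleation lemma.
- Gram determinants are used to choose good radii for harmonic functions in [L].
- Testing jumps with compositions $f(U)$ is classical [AFP, Chapters 4 and 5]; see also [SS].
- The trimmed mean adapts the truncation in the $SBV$ Poincaré inequality of [DCL].
- The computation giving (3), and the use of a complementary integrand at the end of Lemma C, appear in [CG].

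## 2. Tools

We use Sard's theorem, the basic calculus of $BV$ functions (traces, chain rule, restriction to a polyhedral set), and the following facts from [AFP].

**(T1)** Bounded subsets of $BV(\mathbb R^N)$ are relatively compact in $L^1_{\rm loc}$, and perimeter is lower semicontinuous in $L^1_{\rm loc}$. Also $\|w\|_{N/(N-1)}\le C_N|Dw|(\mathbb R^N)$, which includes the isoperimetric inequality.

**(T2)** If $B$ is an open ball or cube, then $\min(|E\cap B|,|B\setminus E|)^{1-1/N}\le C_N\operatorname{Per}(E;B)$.

**(T3)** For $w\in BV$ and Borel $E$, $|Dw|(E)=\int\operatorname{Per}(\{w>t\};E)\,dt$. For Lipschitz $w$ and Borel $g\ge0$, $\int g|\nabla w|\,dx=\int\!\int_{\{w=t\}}g\,d\mathcal H\,dt$.

**(T4)** [AFP, Theorem 2.83] Let $K$ be rectifiable with $\mathcal H(K)<\infty$. For $\mathcal H$-a.e. $y\in K$ there is a unit vector $\nu$ such that $\mathcal H\llcorner\frac{K-y}{r}\to\mathcal H\llcorner\nu^\perp$ locally weakly\* as $r\to0$.

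**(T5)** [AFP, Theorem 4.7] Let $B$ be a ball and let $w_n\in SBV(B)$ converge to $w$ in $L^1$. Suppose $|Dw_n|(B)$, $\|\nabla w_n\|_2$ and $\mathcal H(J_{w_n})$ are bounded. Then $w\in SBV(B)$, $\nabla w_n\rightharpoonup\nabla w$ in $L^2$, and the jump parts $D^jw_n$ converge weakly\* to $D^jw$.

We also record four elementary facts.

**Perimeter is an energy.** We have $1_\Omega\in\Theta(X)$ and
$$Q_X(1_\Omega)=\beta P(X).\tag{1}$$

**Dilation.** For $s>0$, a frame $u$ on $X$ gives a frame $u(\cdot/s)$ on $sX$, and
$$P(sX)=s^{N-1}P(X),\qquad R_{u(\cdot/s)}\le\max(s^{-1},s^{-2})\,R_u .\tag{2}$$

**A Poincaré inequality.** If $|\Omega|\le V$, there is $c_0=c_0(N,\beta,V)>0$ such that
$$c_0\int_E v^2\,dx\le|E|^{1/N}Q_X(v)\qquad\text{for all }v\in\Theta(X)\text{ and measurable }E.\tag{3}$$
Truncation does not increase $Q=Q_X(v)$, so we may assume $v$ is bounded. Put $I=\|v^2\|_{N/(N-1)}$. Hölder's inequality gives $\int_Ev^2\le|E|^{1/N}I$. By (T1) and the chain rule,
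$$I\le C_N\big(2\|v\|_2\,Q^{1/2}+Q/\beta\big)\le C_N\big(2V^{1/(2N)}I^{1/2}Q^{1/2}+Q/\beta\big).$$
Hence $c_0I\le Q$, which proves (3).

**The crack determined by a function.** If $U=(1_\Omega,u)\in SBV(\mathbb R^N)^{1+k}$ and $u=0$ outside $\Omega$, then
$$J_U=\partial^*\Omega\cup(J_U\cap\Omega^1).\tag{4}$$
Indeed, $U$ jumps on $\partial^*\Omega$ and cannot jump where $\Omega$ has density zero. Moreover, $\mathcal H$-almost every other point lies in $\Omega^1$ [AFP, Theorem 3.61].

## 3. Compactness in a ball

**Lemma A.** *Let the shapes $X_n$ lie in a fixed ball, and let $u_n\in\Theta(X_n)^k$. Suppose $P(X_n)$ and the energies $Q_{X_n}(u_{n,i})$ are bounded. Then there are a bounded shape $X$, an element $u\in\Theta(X)^k$ and a subsequence along which*
$$U_n=(1_{\Omega_n},u_n)\to U=(1_\Omega,u)\ \text{ in }L^2,\qquad\nabla u_n\rightharpoonup\nabla u\ \text{ in }L^2 .$$
*Moreover $K=J_U$, and for every continuous $g:\mathbb R\times\mathbb R^k\to[0,\infty)$,*
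$$\oint_{J_U}g(U)\le\liminf_n\oint_{K_n}g(U_n).\tag{5}$$
*In particular, $P(X)\le\liminf P(X_n)$ and $Q_X(a\cdot u)\le\liminf Q_{X_n}(a\cdot u_n)$ for all $a\in\mathbb R^k$.*

*Proof.* By Cauchy–Schwarz, $|DU_n|(\mathbb R^N)\le\int|\nabla u_n|+\oint_{K_n}|U_n|$ is bounded. So a subsequence converges in $L^1$ to some $U=(1_\Omega,u)$ with $u=0$ outside $\Omega$. By (3) the functions $|U_n|^2$ are equi-integrable, so the convergence holds in $L^2$. By (T5) in a larger ball, $U\in SBV$ and $\nabla u_n\rightharpoonup\nabla u$.

To prove (5), we may assume that the lower limit is a finite limit. We may also assume that the measures
$$\mu_n=\big(g(U_n^+)+g(U_n^-)\big)\,\mathcal H\llcorner K_n$$
converge weakly\* to a measure $\mu$. Let $\sigma$ be the density of the absolutely continuous part of $\mu$ with respect to the $\sigma$-finite measure $\mathcal H\llcorner J_U$.

If $f\in C^1_c(\mathbb R^{1+k})$ and $|f|\le g$, then $|D^jf(U_n)|\le\mu_n$. Applying (T5) to $f(U_n)$ gives $|D^jf(U)|\le\mu$. Hence
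$$|f(U^+)-f(U^-)|\le\sigma\qquad\mathcal H\text{-a.e. on }J_U .$$
Take the supremum over a countable, uniformly dense family of such $f$. Since $U^+\ne U^-$, two bumps of opposite sign show that the supremum is $g(U^+)+g(U^-)$. Integrating over $J_U$ gives (5).

The choice $g=1$ shows that $\mathcal H(J_U)<\infty$. By (4), $X=(\Omega,J_U\cap\Omega^1)$ is a shape with $K=J_U$. The choices $g(y_0,y)=y_0^2$ and $g(y_0,y)=(a\cdot y)^2$ give the remaining assertions. ∎

## 4. One cut

**Lemma B.** *For each $\Lambda>0$ there are a ball $B$ and a constant $c>0$, depending only on $N,k,\beta,p,\Lambda$, with the following property. For every shape $X$ with $P(X)=p$ there is a bounded set $S$ such that, for every frame $u$ on $X$ with $R_u\le\Lambda$, some shape $\hat X$ in $B$ with $P(\hat X)=p$ carries a frame $\hat u$ satisfying*
$$R_{\hat u}\le\big(1-c\,|\Omega\setminus S|^{1-1/N}\big)R_u .\tag{6}$$

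*Proof.* After a linear change of the variable $a$, we may assume that $u$ is orthonormal in $L^2$. The isoperimetric inequality gives $|\Omega|\le V=V(N,p)$. With the corresponding constant $c_0$, (3) gives
$$c_0V^{-1/N}\le c_0|\Omega|^{-1/N}\le R_u\le\Lambda.\tag{7}$$
Set
$$q=N(k+1),\qquad c=\frac{c_0}{4\beta p(N-1)},\qquad\varepsilon=\min\Big\{\frac{c_0}{4\beta},\ \frac{c_0}{2\Lambda},\ \frac{c\,c_0}{4\beta V^{1/N}}\Big\}.$$

**Step 1: the set $S$.** Let $0<\eta<1/2$, and tile $\mathbb R^N$ by the closed unit lattice cubes. Let $S_0$ be the union of $[0,1]^N$ and the cubes $Z$ with $|\Omega\cap Z|>\eta$. It consists of at most $1+V/\eta$ cubes.

For every other cube, (T2) gives $|\Omega\cap Z|\le C_N\eta^{1/N}\operatorname{Per}(\Omega;\operatorname{int}Z)$. Summing,
$$m_0:=|\Omega\setminus S_0|\le C_N\eta^{1/N}p .$$
We can therefore fix $\eta$, independently of $X$ and $u$, so that $m_0(1+m_0)^k\le(\varepsilon/q)^q$.

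Let $d$ be the distance from $S_0$ in the maximum norm, and put $S=\{d\le1\}$. The function $d$ is piecewise affine, with $|\nabla d|=1$ a.e. outside $S_0$. If $|\Omega\setminus S|=0$, leave $X$ and $u$ unchanged and go to Step 4 with $s=1$. Assume now that $|\Omega\setminus S|>0$.

**Step 2: where to cut.** For $0\le t\le1$ define
$$m(t)=|\Omega\cap\{d>t\}|,\qquad M(t)=\int_{\Omega\cap\{d>t\}}(\mathrm{Id}+u\otimes u)\,dx,\qquad h=(m\det M)^{1/q}.$$
Since $m\,\mathrm{Id}\le M\le(1+m)\,\mathrm{Id}$, we have
$$0<m^{1/N}\le h\le\varepsilon/q .$$
By (T3), the functions $m$, $M$ and $h$ are absolutely continuous. Hence $-qh'\le\varepsilon$ on a subset of $(0,1)$ of positive measure. At almost every point of this subset, logarithmic differentiation gives
$$\frac{-m'}{m}+\operatorname{tr}\big(M^{-1/2}(-M')M^{-1/2}\big)=\frac{-qh'}{h}\le\varepsilon m^{-1/N}.$$
Both terms on the left are nonnegative, and the trace of a positive semidefinite matrix bounds its eigenvalues. Therefore $-m'\le\varepsilon m^{1-1/N}$ and $-M'\le\varepsilon m^{-1/N}M$.

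Fix such a $t$, and write $m=m(t)$ and $\gamma=m^{1-1/N}$. By avoiding a null set of levels, we may assume three more things: the derivatives are given by (T3), $\mathcal H(K\cap\{d=t\})=0$, and both traces of $(1_\Omega,u)$ on $\{d=t\}$ equal its values there. Then, simultaneously for all unit vectors $a$,
$$\int_{\{d=t\}}1_\Omega\,d\mathcal H\le\varepsilon\gamma,\qquad\int_{\{d=t\}}(a\cdot u)^2\,d\mathcal H\le\varepsilon\gamma+\varepsilon m^{-1/N}\int_{\{d>t\}}(a\cdot u)^2\,dx.\tag{8}$$

**Step 3: cut and dilate.** Intersect $\Omega$ and $\Gamma$ with $\{d<t\}$ and with $\{d>t\}$, obtaining shapes $X_{\rm in}$ and $X_{\rm out}$. Let $v$ be $1_\Omega$ or $a\cdot u$, and split it accordingly as $v_{\rm in}+v_{\rm out}$. Each piece acquires a new boundary on $\{d=t\}$, so
$$Q_{X_{\rm in}}(v_{\rm in})+Q_{X_{\rm out}}(v_{\rm out})=Q_X(v)+2\beta\int_{\{d=t\}}v^2\,d\mathcal H .$$
The shape $X_{\rm out}$ has volume $m$, so (3) applied to it yields
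$$Q_{X_{\rm in}}(v_{\rm in})\le Q_X(v)+2\beta\int_{\{d=t\}}v^2\,d\mathcal H-c_0m^{-1/N}\|v_{\rm out}\|_2^2.\tag{9}$$

First take $v=1_\Omega$. By (1), (8) and $2\beta\varepsilon\le c_0/2$,
$$P(X_{\rm in})\le p-\frac{c_0\gamma}{2\beta}.\tag{10}$$

Next take $v=a\cdot u$ with $|a|=1$, and put $b=\|v_{\rm out}\|_2^2$. Since $m^{1/N}\le\varepsilon\le c_0/(2\Lambda)$, inequality (3) on $X$ gives $b\le1/2$. By (8) and (9),
$$Q_{X_{\rm in}}(v_{\rm in})\le R_u(a)+2\beta\varepsilon\gamma-\tfrac12c_0m^{-1/N}b\le(1-b)R_u(a)+2\beta\varepsilon\gamma .$$
As $\|v_{\rm in}\|_2^2=1-b\ge1/2$, the tuple $u_{\rm in}$ is a frame. By (7) and the choice of $\varepsilon$,
$$R_{u_{\rm in}}\le R_u+4\beta\varepsilon\gamma\le(1+c\gamma)R_u .$$

Now dilate $X_{\rm in}$ by $s=(p/P(X_{\rm in}))^{1/(N-1)}$, which restores the perimeter $p$. By (10) and Bernoulli's inequality, $1/s\le1-2c\gamma$. By (2), the Rayleigh quotient of the dilated frame is at most
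$$(1-2c\gamma)(1+c\gamma)R_u\le(1-c\gamma)R_u .$$
This gives (6), because $m\ge|\Omega\setminus S|$.

The factor $s$ is uniformly bounded. Indeed, $|\Omega|\ge(2\varepsilon)^N$ by (7), and $m\le\varepsilon^N$. So $X_{\rm in}$ has volume at least $\varepsilon^N$, and the isoperimetric inequality bounds $P(X_{\rm in})$ from below.

**Step 4: packing.** The shape now lies in $sS$, a union of at most $1+V/\eta$ closed cubes of side $3s$. The connected components of $sS$ are compact, and their number and diameters are uniformly bounded. Translate them, together with the parts of the shape and the frame that they contain, to disjoint positions in a fixed ball $B$. This changes neither the perimeter nor the Rayleigh quotient. ∎

**Proof of Theorem 1(a).** Take shapes $X_n$ of perimeter $p$ and frames $u_n$ on them with $\max R_{u_n}\to\ell$. By Lemma B with $\Lambda=\ell+1$, we may assume that all $X_n$ lie in one ball. Orthonormalize the frames and apply Lemma A. The limit $u$ is an orthonormal frame on a shape $X$, with $0<P(X)\le p$ and $R_u\le\ell$. By (2), the dilate of $X$ with perimeter $p$ is a minimizer. ∎

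**Proof of Theorem 1(b).** Let $X$ be a minimizer, and apply Lemma B with $\Lambda=\ell+1$ to frames on $X$ with $\max R_u\to\ell$. The set $S$ does not depend on the frame, so
$$\ell\le\big(1-c|\Omega\setminus S|^{1-1/N}\big)\,\ell .$$
Since $\ell>0$ by (7), we get $|\Omega\setminus S|=0$. ∎

## 5. Smoothing

**Lemma C.** *Let $u$ be a frame on a bounded shape $X$ with $P(X)\le p$, and let $\kappa>1$. Then some bounded $C^\infty$ open set of perimeter $p$ carries a frame $\hat u$ with $R_{\hat u}\le\kappa R_u$.*

*Proof.* The truncations of $u_i$ converge to $u_i$ in $L^2$ and in the norm $Q_X^{1/2}$. So we may assume that $|u_i|\le L$ for all $i$. Put $U=(1_\Omega,u)$. Replacing $\Gamma$ by $J_U\cap\Omega^1$ increases neither $P(X)$ nor $R_u$. By (4), we may therefore assume that $K=J_U$.

Let $\rho(z)=\exp\big(1-\frac1{4-|z|^2}\big)$ for $|z|<2$, and $\rho=0$ elsewhere. Then $\rho$ is smooth and radial, and $\rho\ge1$ on the unit ball. Its marginal $\bar\rho(s)=\int_{\mathbb R^{N-1}}\rho(z',s)\,dz'$ is even, vanishes for $|s|\ge2$, and satisfies $\bar\rho'<0$ on $(0,2)$. For $r>0$ define
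$$\phi_r(x)=r^{1-N}\int_K\rho\Big(\frac{x-y}{r}\Big)\,d\mathcal H(y),\qquad F_E(x)=\frac{|E\cap B_r(x)|}{|B_r|}.$$
Then $\phi_r\in C_c^\infty(\mathbb R^N)$ and $\mathcal H(K\cap B_r(x))\le r^{N-1}\phi_r(x)$.

Fix $0<\delta<1/4$. By (T2) there is $\theta=\theta(N,\delta)\in(0,\bar\rho(0))$ such that $\delta\le F_E(x)\le1-\delta$ implies $\theta r^{N-1}\le\delta\operatorname{Per}(E;B_r(x))$. Consequently, for every set $E$ of finite perimeter,
$$\phi_r(x)\le\theta\ \text{ and }\ \delta\le F_E(x)\le1-\delta\quad\Longrightarrow\quad\operatorname{Per}(E;B_r(x)\setminus K)\ge(1-\delta)\operatorname{Per}(E;B_r(x))>0.\tag{11}$$
In Steps 1–3, $\delta$ is fixed and $r\to0$.

**Step 1: a level set of area about $2\mathcal H(K)$.** Let $\xi_r=\nabla\phi_r/|\nabla\phi_r|$ where $\theta/2<\phi_r<\theta$ and $\nabla\phi_r\ne0$. Let $\xi_r=0$ elsewhere. By (T3) and Fubini's theorem,
$$\int_{\theta/2}^{\theta}\mathcal H(\{\phi_r=\tau\})\,d\tau=\int\xi_r\cdot\nabla\phi_r\,dx=\int_K\Big(\int\xi_r(y+rz)\cdot\nabla\rho(z)\,dz\Big)\,d\mathcal H(y).\tag{12}$$
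By (T4), for $\mathcal H$-a.e. $y\in K$ and every $z$,
$$\phi_r(y+rz)\to\bar\rho(z\cdot\nu),\qquad r\nabla\phi_r(y+rz)\to\bar\rho'(z\cdot\nu)\,\nu .$$
So for $z$ outside four hyperplanes, $\xi_r(y+rz)$ converges. The limit is $\operatorname{sign}(\bar\rho'(z\cdot\nu))\,\nu$ if $\theta/2<\bar\rho(z\cdot\nu)<\theta$, and $0$ otherwise. The inner integral in (12) is bounded by $\|\nabla\rho\|_1$ and therefore tends to
$$\int_{\{\theta/2<\bar\rho<\theta\}}|\bar\rho'(s)|\,ds=\theta .$$
By dominated convergence, (12) tends to $\theta\,\mathcal H(K)$. By Sard's theorem, $\phi_r$ thus has a regular value $\tau_r\in(\theta/2,\theta)$ with
$$\mathcal H(\{\phi_r=\tau_r\})\le2\mathcal H(K)+o(1).$$

**Step 2: the smooth set.** The open set $W_r=\{\phi_r<\tau_r\}$ is smooth, and its complement has volume at most $\frac2\theta\int\phi_r=O(r)$. The perimeter measure of $\Omega$ is concentrated on $K$. So (11) shows that the continuous function $F_\Omega$ omits the value $1/2$ on $\overline{W_r}$. Hence $W_r$ splits into two smooth open sets with disjoint closures,
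$$A_r=W_r\cap\{F_\Omega>\tfrac12\},\qquad A_r'=W_r\cap\{F_\Omega<\tfrac12\}.$$
The set $A_r$ lies within distance $r$ of $\Omega$. Since $F_\Omega\to1_\Omega$ in $L^1$, we have $|A_r\triangle\Omega|\to0$ and $|A_r'\triangle\Omega^c|\to0$.

By Step 1, $\operatorname{Per}(A_r)+\operatorname{Per}(A_r')\le2\mathcal H(K)+o(1)$. By lower semicontinuity, $\liminf\operatorname{Per}(A_r')\ge\operatorname{Per}(\Omega)$. Therefore
$$\limsup_{r\to0}\operatorname{Per}(A_r)\le2\mathcal H(K)-\operatorname{Per}(\Omega)=P(X).\tag{13}$$

**Step 3: the test functions.** Choose $\psi\in C^1([0,1])$ with $\psi=0$ on $[0,\delta]$, $\psi=1$ on $[1-\delta,1]$, and $0\le\psi'\le1/(1-3\delta)$. For a component $w$ of $u$, define
$$T_rw(x)=-L+\int_{-L}^{L}\psi\big(F_{\{w>t\}}(x)\big)\,dt .$$
If $\psi$ were the identity, this would be the mean of $w$ over $B_r(x)$. Our $\psi$ discards the highest and lowest $\delta$-fractions of the values.

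The function $T_rw$ is Lipschitz, and $|T_rw|\le L$. Comparing with $w=-L+\int_{-L}^L\psi(1_{\{w>t\}})\,dt$ and using $\psi'\le4$, we get
$$|T_rw(x)-w(x)|\le\frac4{|B_r|}\int_{B_r(x)}|w(y)-w(x)|\,dy\to0\qquad\text{for a.e. }x .$$

Since $F_E=1_E*1_{B_r}/|B_r|$, we have $|\nabla F_E(x)|\le\operatorname{Per}(E;B_r(x))/|B_r|$ for a.e. $x$. Differentiate $T_rw$ under the integral sign. For $x\in A_r$, (11) applies to $E=\{w>t\}$ whenever $\psi'(F_E(x))\ne0$. Thus, for a.e. $x\in A_r$,
$$|\nabla T_rw(x)|\le\frac{\int_{-L}^L\operatorname{Per}(\{w>t\};B_r(x)\setminus K)\,dt}{(1-3\delta)(1-\delta)\,|B_r|}\le\frac{1}{(1-4\delta)|B_r|}\int_{B_r(x)}|\nabla w|\,dy .$$
The last step uses (T3) and the fact that $Dw=\nabla w\,dx$ outside $K$. Jensen's inequality now gives
$$\|\nabla T_rw\|_{L^2(A_r)}\le(1-4\delta)^{-1}\|\nabla w\|_2.\tag{14}$$

**Step 4: convergence of the energies.** Take $\delta_n\to0$, and then $r_n\to0$ sufficiently fast. Put
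$$\Omega_n=A_{r_n},\qquad u_n=1_{\Omega_n}(T_{r_n}u_1,\dots,T_{r_n}u_k),\qquad U_n=(1_{\Omega_n},u_n).$$
By Steps 2 and 3, $U_n\to U$ in $L^2$. By (13) and (14),
$$\limsup\operatorname{Per}(\Omega_n)\le P(X),\qquad\limsup\|\nabla u_n\|_2\le\|\nabla u\|_2.\tag{15}$$
Since the $u_n$ are uniformly bounded, Lemma A applies. Pass to the subsequence it provides. Then $\nabla u_n\rightharpoonup\nabla u$, and by (15) the convergence is strong in $L^2$.

For a unit vector $a$, set
$$g_1(y_0,y)=(a\cdot y)^2,\qquad g_2(y_0,y)=|kL^2y_0^2-(a\cdot y)^2| .$$
All traces of $U_n$ and $U$ satisfy $|y_i|\le Ly_0$, so $g_1+g_2=kL^2y_0^2$ on them. Hence (15) gives
$$\limsup_n\oint_{\partial\Omega_n}(g_1+g_2)(U_n)\le\oint_K(g_1+g_2)(U).$$
Each summand is lower semicontinuous by (5), so each converges. In particular $Q_{\Omega_n}(a\cdot u_n)\to Q_X(a\cdot u)$.

Quadratic forms on $\mathbb R^k$ that converge pointwise converge uniformly on the unit sphere. So $u_n$ is a frame for large $n$, and $R_{u_n}\to R_u$ uniformly. Finally, dilate $\Omega_n$ to perimeter $p$. By (15), the dilation factors have lower limit at least $1$. Since $\min R_u>0$, (2) gives the lemma for large $n$. ∎

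**Proof of Theorem 1(c).** Bounded Lipschitz open sets are shapes, so the infimum over them is at least $\ell$. Conversely, apply Lemma C to frames on a bounded minimizer, with $\max R_u\to\ell$ and $\kappa\to1$. This shows that the infimum over bounded $C^\infty$ sets of perimeter $p$ is at most $\ell$. ∎

This completes the proof of Theorem 1.

## 6. Several eigenvalues

The three lemmas control $R_u(a)$ for every $a$, so they treat $\lambda_1,\dots,\lambda_k$ simultaneously.

**Theorem 2.** *Let $f:(0,\infty)^k\to\mathbb R$ be continuous and nondecreasing in each variable, and put $\mathcal F(X)=f(\lambda_1(X),\dots,\lambda_k(X))$. Then $\mathcal F$ has a bounded minimizer among shapes of perimeter $p$. The minimum equals the infimum over bounded $C^\infty$, or Lipschitz, open sets of perimeter $p$. If $f(ty)<f(y)$ for all $y$ and all $0<t<1$, then every minimizer is bounded.*

This contains [CG, Theorem 4.5], where $f$ is assumed to be Lipschitz, coercive, and increasing at a uniform linear rate in the eigenvalues on which it depends.

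*Proof.* For any frame $u$ on $X$ and any $j\le k$,
$$\lambda_j(X)\le\max\{R_u(a):0\ne a\in\mathbb R^j\times\{0\}\}.$$
Equality holds for all $j$ when $u$ consists of the first $k$ eigenfunctions.

These exist by the spectral theorem, because $(\Theta(X),Q_X)$ is complete and embeds compactly in $L^2$. We recall the argument, which is also in [CG]. By (3) and Cauchy–Schwarz, $Q_X^{1/2}$ controls the $BV$ norm. Compactness then follows from (T1) and (3). A Cauchy sequence converges in the $BV$ norm to a function whose singular derivative is concentrated on $K$. Its gradients converge in $L^1$, and its traces converge in $L^1_{\rm loc}$ on each $C^1$ hypersurface. This identifies their $L^2$ limits and proves completeness.

Take a minimizing sequence with $\lambda_j(X_n)\to\ell_j\in(0,\infty]$ for each $j\le k$, and let $k'$ be the number of finite limits. Run the proof of Theorem 1(a) on the first $k'$ eigenfunctions. Orthonormalize by Gram–Schmidt, which preserves the span of the first $j$ components for every $j$. We obtain a bounded shape $X$ of perimeter $p$ with $\lambda_j(X)\le\ell_j$ for all $j\le k$. If $k'=0$, take $X$ to be a ball. By continuity and monotonicity of $f$, the shape $X$ is a minimizer.

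For any $\kappa>1$, Lemma C applied to the eigenfunctions of $X$ gives a smooth set $A$ of perimeter $p$ with $\lambda_j(A)\le\kappa\lambda_j(X)$ for all $j\le k$. This proves that the infima agree.

Finally, let $X$ be an unbounded shape of perimeter $p$. Lemma B applied to its eigenfunctions gives $t\in(0,1)$ and a competitor $\hat X$ with $\lambda_j(\hat X)\le t\lambda_j(X)$ for all $j\le k$. Under the last hypothesis on $f$, the shape $X$ is therefore not a minimizer. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BCS] A. Braides, A. Chambolle, M. Solci, A relaxation result for energies defined on pairs set-function and applications, *ESAIM Control Optim. Calc. Var.* 13 (2007).

[BG1] D. Bucur, A. Giacomini, A variational approach to the isoperimetric inequality for the Robin eigenvalue problem, *Arch. Ration. Mech. Anal.* 198 (2010).

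[BG2] D. Bucur, A. Giacomini, Minimization of the $k$-th eigenvalue of the Robin-Laplacian, *J. Funct. Anal.* 277 (2019).

[BM] D. Bucur, D. Mazzoleni, A surgery result for the spectrum of the Dirichlet Laplacian, *SIAM J. Math. Anal.* 47 (2015); arXiv:1410.5179.

[CG] S. Cito, A. Giacomini, Minimization of the $k$-th eigenvalue of the Robin-Laplacian with perimeter constraint, *Calc. Var. Partial Differential Equations* 63 (2024); arXiv:2312.16597. Statement numbers refer to the arXiv version.

[CoT] G. E. Comi, M. Torres, One-sided approximation of sets of finite perimeter, *Rend. Lincei Mat. Appl.* 28 (2017).

[CT] G. Cortesani, R. Toader, A density result in SBV with respect to non-isotropic energies, *Nonlinear Anal.* 38 (1999).

[DCL] E. De Giorgi, M. Carriero, A. Leaci, Existence theorem for a minimum problem with free discontinuity set, *Arch. Ration. Mech. Anal.* 108 (1989).

[DFT] G. Dal Maso, G. A. Francfort, R. Toader, Quasistatic crack growth in nonlinear elasticity, *Arch. Ration. Mech. Anal.* 176 (2005).

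[L] P. Li, Harmonic sections of polynomial growth, *Math. Res. Lett.* 4 (1997).

[MP] D. Mazzoleni, A. Pratelli, Existence of minimizers for spectral problems, *J. Math. Pures Appl.* 100 (2013); arXiv:1112.0203.

[N] M. Nahon, Existence and regularity of optimal shapes for spectral functionals with Robin boundary conditions, arXiv:2102.07591.

[SS] M. Santilli, B. Schmidt, Two phase models for elastic membranes with soft inclusions, arXiv:2106.01120.
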